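\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\newcommand{\tF}{\widetilde F}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tP}{\widetilde P}
\newcommand{\tnu}{\widetilde\nu}

\title[A short proof of the marked tree rules]{A short proof of the marked tree rules \\ for certain plethysm and Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak, Panova and Swanson showed that, when $\lambda$ has at most two rows, the plethysm coefficient $\langle s_\mu[s_{(k)}],s_\lambda\rangle$ and the Kronecker coefficient $g(\lambda,(n^k),(n^k))$ count marked trees. Their proof rests on the KOH and GOS identities, and through the latter on the Kirillov--Reshetikhin formula for Kostka--Foulkes polynomials. We give a short proof that assumes none of these results. Both identities follow from one move on arrays of binary words, which recodes the Kerov--Kirillov--Reshetikhin algorithm. A greedy search inverts the move, and its effect on the weight is a telescoping sum.
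\end{abstract}
\maketitle

\section{Introduction}

Problems 9 and 10 on Stanley's list \cite{Sta00} ask for positive combinatorial rules for the \emph{plethysm coefficients} $a^\lambda_{\mu\nu}=\langle s_\mu[s_\nu],s_\lambda\rangle$ and the \emph{Kronecker coefficients} $g(\lambda,\mu,\nu)$. Pak, Panova and Swanson \cite{PPS} found such rules for two families in which $\lambda$ has at most two rows. The purpose of this note is to give a simpler, self-contained proof of their theorems. In both statements $n,k\ge1$ and $0\le r\le nk/2$.

\begin{theorem}[\cite{PPS}]\label{thm:kron}
We have $g((nk-r,r),(n^k),(n^k))=|\mathcal T(n,k,r)|$, where $\mathcal T(n,k,r)$ is the set of marked KOH trees.
\end{theorem}

\begin{theorem}[\cite{PPS}]\label{thm:pleth}
For every $\mu\vdash n$ we have $a^{(nk-r,r)}_{\mu,(k)}=|\mathcal G(\mu,k,r)|$, where $\mathcal G(\mu,k,r)$ is the set of marked GOS trees.
\end{theorem}

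The trees and their marks are exactly those of \cite{PPS}, and are recalled in Sections \ref{sec:trees}--\ref{sec:pleth}. Remark \ref{rem:all} deduces the case of an arbitrary inner partition $\nu$.

The difficulty of these theorems lies in two identities that \cite{PPS} quotes. One is the KOH identity for Gaussian polynomials, due to O'Hara \cite{OH} and Zeilberger \cite{Zei}, with an algebraic proof by Macdonald \cite{Mac}. The other is the GOS identity of Goodman, O'Hara and Stanton \cite{GOS}. It is deduced from the Kirillov--Reshetikhin formula \cite{KR}, whose proof uses the bijection between tableaux and rigged configurations \cite{KKR,KR}.

We obtain both identities from two lemmas about one move, which we call a \emph{slide}. It acts on an array of binary words by deleting and appending last letters. Three features keep the proof short.
\begin{enumerate}
\item The quantities that have to stay nonnegative are numbers of letters. So admissibility after a slide needs no separate argument.
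\item A slide follows the leftmost chain of a certain kind, and its inverse follows the rightmost one. This gives both bijectivity and the comparison of consecutive slides (Lemma \ref{lem:slide}).
\item All polynomials are centered at degree zero. The identities then carry no powers of $q$, and the change of weight telescopes (Lemma \ref{lem:weight}). Charge and Kostka--Foulkes polynomials never appear.
\end{enumerate}
We assume only textbook facts about Schur functions and tableaux \cite[Ch.~7]{EC2}.

The slide is not a new map. It is the box removal step of Kerov, Kirillov and Reshetikhin \cite{KKR,KR} in different coordinates (Remark \ref{rem:KKR}), and our contribution is the short analysis that these coordinates allow. The relation between that bijection and descents already underlies \cite{GOS}. Kirillov \cite{Kir} observed that KOH is the case of the Kirillov--Reshetikhin formula with rectangular content, and we use the same case. Kirillov, Schilling and Shimozono \cite{KSS} give a full treatment of a much more general bijection, reducing its grading to a direct check for standard tableaux. Recently, Lauda and Panova \cite{LP} used that bijection, with a proof of the grading in the cases they need, to extend the marked tree rule to all Kronecker coefficients with one two-row argument. The trees are also used for counting in logarithmic space in \cite{GIP}.

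\section{Definitions and background}

For a partition $\rho$, let $\rho'_j$ be the length of its $j$th column, and put
\[
m_j(\rho)=\rho'_j-\rho'_{j+1},\qquad Q_j(\rho)=\rho'_1+\dots+\rho'_j,\qquad Q_0(\rho)=0.
\]
Thus $m_j(\rho)$ is the number of parts equal to $j$. We write $\rho\cup(s)$ for $\rho$ with an extra part $s$, where parts equal to $0$ are ignored. We work with Laurent polynomials in $v$, where $q=v^2$, and set
\[
\chi_a=v^{a}+v^{a-2}+\dots+v^{-a}\quad(a\ge0),\qquad S_\mu(k)=s_\mu(v^{k},v^{k-2},\dots,v^{-k}).
\]
The $\chi_a$ are linearly independent.

\subsection{Words and Gaussian polynomials}
The \emph{weight} $\wt(w)$ of a word $w$ in the letters $\circ,\bullet$ is the number of pairs in which a $\bullet$ precedes a $\circ$, minus the number of pairs in which a $\circ$ precedes a $\bullet$. If $w$ has $p$ letters $\circ$ and $m$ letters $\bullet$, then
\begin{equation}\label{eq:append}
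\wt(w\circ)=\wt(w)+m,\qquad \wt(w\bullet)=\wt(w)-p.
\end{equation}
Let $G(p,m)$ be the sum of $v^{\wt(w)}$ over all such words. Recording the number $y_x$ of letters $\bullet$ before the $x$th $\circ$ gives
\begin{equation}\label{eq:G}
G(p,m)=\sum_{0\le y_1\le\dots\le y_p\le m}v^{\sum_x(2y_x-m)}=v^{-pm}\binom{p+m}{m}_{v^2}.
\end{equation}
In particular, $G(p,0)=G(0,m)=1$ and $G(a,1)=\chi_a$.

\subsection{Kronecker and plethysm coefficients}
The following expansions are standard; for the second see \cite{PP}.

\begin{lemma}\label{lem:coeff}
Let $\mu\vdash n$ and $R=(n^k)$. With both sums over $0\le r\le nk/2$,
\[
S_\mu(k)=\sum_r a^{(nk-r,r)}_{\mu,(k)}\,\chi_{nk-2r},\qquad
G(n,k)=\sum_r g((nk-r,r),R,R)\,\chi_{nk-2r}.
\]
\end{lemma}

\begin{proof}
The value $s_\lambda(v,v^{-1})$ is $\chi_{\lambda_1-\lambda_2}$ if $\ell(\lambda)\le2$, and is $0$ otherwise. So the first formula is the Schur expansion of $s_\mu[s_{(k)}]$ evaluated at $(v,v^{-1})$.

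Next, put $\mathbf y=(v,v^{-1})$ in $s_R(\mathbf x\cdot\mathbf y)=\sum_{\lambda,\rho}g(\lambda,\rho,R)s_\rho(\mathbf x)s_\lambda(\mathbf y)$ and take the coefficient of $s_R(\mathbf x)$. The second sum in the lemma becomes
\[
\langle s_R(v\mathbf x,v^{-1}\mathbf x),s_R(\mathbf x)\rangle
=\sum_{\beta\subseteq R}v^{2|\beta|-nk}\langle s_\beta s_{R/\beta},s_R\rangle
=\sum_{\beta\subseteq R}v^{2|\beta|-nk}\langle s_{R/\beta},s_{R/\beta}\rangle .
\]
The shape $R/\beta$ is a partition rotated by $180^\circ$, so $s_{R/\beta}$ is a Schur function and has norm $1$. Listing the columns of $\beta$ identifies the last sum with $G(n,k)$, by \eqref{eq:G}.
\end{proof}

\section{Binomial identities and trees}\label{sec:trees}

\subsection{Fillings and slides}

Given a sequence of partitions $\underline\nu=(\nu^0,\nu^1,\dots)$, almost all empty, write
\[
\alpha^i_j=(\nu^i)'_j,\qquad m^i_j=m_j(\nu^i),\qquad
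P^i_j=Q_j(\nu^{i-1})-2Q_j(\nu^i)+Q_j(\nu^{i+1}).
\]
Note that $P^i_0=0$. We also set $\alpha^i_\infty=0$.

\begin{definition}
We call $\underline\nu$ a \emph{configuration} if $P^i_j\ge0$ for all $i,j\ge1$. Its \emph{top} is $\nu^0$, and its \emph{shape} $\lambda$ is given by $\lambda_i=|\nu^{i-1}|-|\nu^i|$. A \emph{filling} $F$ consists of a configuration and, for all $i,j\ge1$, a word $w^i_j$ with $P^i_j$ letters $\circ$ and $m^i_j$ letters $\bullet$. Its weight is $\wt(F)=\sum_{i,j}\wt(w^i_j)$.
\end{definition}

For large $j$ we have $P^i_j=\lambda_i-\lambda_{i+1}$, so $\lambda$ is a partition of $|\nu^0|$. Only finitely many words contain a $\bullet$, and the fillings of a fixed configuration have generating function
\begin{equation}\label{eq:fill}
\sum_F v^{\wt(F)}=\prod_{i,j\ge1}G(P^i_j,m^i_j).
\end{equation}

We picture $w^i_j$ in row $i$ and column $j$. The position $(i,j)$ is \emph{black} if its word ends in $\bullet$, and \emph{white} if it ends in $\circ$. A position with an empty word has no color. Since $2Q_j-Q_{j-1}-Q_{j+1}=m_j$, we have
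\[
2(P^i_j+m^i_j)=P^i_{j-1}+P^i_{j+1}+m^{i-1}_j+m^{i+1}_j .
\]
All terms here are nonnegative, which gives the following rule.
\begin{itemize}
\item[$(*)$] The position $(i,j)$ has a color if $j$ is a part of $\nu^{i-1}$ or of $\nu^{i+1}$, or if one of $(i,j\pm1)$ is white.
\end{itemize}

A \emph{chain} is a sequence $j_1\le j_2\le\cdots$, possibly empty, with every $(i,j_i)$ black. For $s\ge1$, let $h(F,s)$ be the largest $h$ for which there is a chain $s\le j_1\le\dots\le j_{h-1}$. Put $h(F,0)=\infty$.

Now let $s$ be a part of $\nu^0$, and let $h=h(F,s)$. Set $d_0=s$. For $i\ge1$, let $d_i$ be the smallest $j\ge d_{i-1}$ with $(i,j)$ black, or $\infty$ if there is none. This greedy search finds a longest chain, so $d_i$ is finite exactly when $i<h$. For such $i$, the number $d_i$ is a part of $\nu^i$. Applying $(*)$ from left to right, we see that the positions $(i,j)$ with $d_{i-1}\le j<d_i$ are white.

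\begin{definition}
The \emph{slide} of $F$ at $s$ shortens one part $d_i$ of $\nu^i$ by $1$ for each $0\le i<h$. In each row $i\ge1$ it performs two steps, in order:
\begin{itemize}
\item[(S1)] delete the final $\circ$ of $w^i_j$ for $d_{i-1}\le j<d_i$, and the final $\bullet$ of $w^i_{d_i}$;
\item[(S2)] append $\bullet$ to $w^i_{d_i-1}$, and append $\circ$ to $w^i_j$ for $d_i\le j<d_{i+1}$.
\end{itemize}
Instructions that refer to column $0$ or column $\infty$ are ignored. We denote the result by $\tF$, and put tildes on its data.
\end{definition}

\begin{example}
The filling on the left has $\underline\nu=((1^5),(2,1),(1),\varnothing,\dots)$, shape $(2,2,1)$ and weight $0$. For $s=1$ we find $d_1=2$, $d_2=\infty$ and $h=2$. The slide gives the filling on the right, which has shape $(2,1,1)$ and weight $-2$. Empty words are shown as dashes.
\[
\begin{array}{cccc}
{\circ}{\bullet}{\circ}&\bullet&-&\cdots\\
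\bullet&\circ&\circ&\cdots\\
\circ&\circ&\circ&\cdots
\end{array}
\qquad\longmapsto\qquad
\begin{array}{cccc}
{\circ}{\bullet}{\bullet}&\circ&\circ&\cdots\\
\bullet&-&-&\cdots\\
\circ&\circ&\circ&\cdots
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:slide}
Fix a partition $\rho$ and $s\ge1$. Sliding at $s$ gives a bijection $F\mapsto(\tF,h)$ from the fillings with top $\rho\cup(s)$ to the pairs such that
\begin{itemize}
\item[(a)] $\tF$ is a filling with top $\rho\cup(s-1)$,
\item[(b)] adding a cell to row $h$ of the shape of $\tF$ gives a partition, and
\item[(c)] $h\le h(\tF,s-1)$.
\end{itemize}
The partition in \textup{(b)} is the shape of $F$. Moreover, $h>h(\tF,1)$ if and only if $d_1=1$.
\end{lemma}

\begin{proof}
The slide lowers $Q_j(\nu^i)$ by $1$ exactly when $j\ge d_i$. Hence $P^i_j$ falls by $1$ for $d_{i-1}\le j<d_i$, rises by $1$ for $d_i\le j<d_{i+1}$, and is otherwise unchanged. These are the changes that (S1) and (S2) make to the numbers of letters $\circ$. The letters $\bullet$ simply follow the shortened parts. So $\tF$ is a filling, and its shape is that of $F$ with one cell removed from row $h$.

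Given any pair $(\tF,h)$ satisfying (a) and (b), run the greedy search backwards. Put $e_i=\infty$ for $i\ge h$. For $i=h-1,\dots,1$, let $e_i$ be the largest $j\le e_{i+1}$ with $(i,j)$ black in $\tF$, or $0$ if there is none. Every chain $j_1\le\dots\le j_{h-1}$ has $j_i\le e_i$, and $e_1\le\dots\le e_{h-1}$ is itself a chain unless $e_1=0$. Therefore, for all $t\ge0$,
\begin{equation}\label{eq:greedy}
h\le h(\tF,t)\iff t\le e_1 .
\end{equation}

If the pair comes from a slide, then (S2) shows that $e_i=d_i-1$ for all $i\ge1$. Now \eqref{eq:greedy} with $t=s-1$ gives (c), and with $t=1$ it gives the last assertion. The map is injective, since the pair determines the $d_i$, and these allow us to undo the slide.

Conversely, let $(\tF,h)$ satisfy (a)--(c), and put $d_0=s$ and $d_i=e_i+1$. By \eqref{eq:greedy} we have $d_0\le d_1\le\cdots$. For $1\le i<h$, the positions $(i,j)$ with $e_i<j\le e_{i+1}$ are not black, so they are white by $(*)$ applied from right to left. To start this argument when $i<h-1$, note that $e_{i+1}$ is a part of $\tnu^{i+1}$ unless the range is empty. When $i=h-1$, note that $\tP^{h-1}_j>0$ for large $j$ by (b).

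We can therefore undo (S2), undo (S1), and lengthen one part $d_i-1$ (possibly $0$) of $\tnu^i$ for each $0\le i<h$. By the count in the first paragraph, the result is a filling $F$. The letters just appended force the greedy search from $s$ in $F$ to return the $d_i$. So $F$ maps to $(\tF,h)$.
\end{proof}

\begin{lemma}\label{lem:weight}
A slide at $s$ satisfies $\wt(F)-\wt(\tF)=\alpha^1_s-\ta^0_{d_1}$.
\end{lemma}

\begin{proof}
Put $\theta_i=\ta^{i-1}_{d_i}-\alpha^i_{d_{i-1}}$. Let $1\le i<h$ and $d=d_i$. By \eqref{eq:append} and $m^i_j=\alpha^i_j-\alpha^i_{j+1}$, the total weight of row $i$ increases by
\[
\underbrace{-\bigl(\alpha^i_{d_{i-1}}-\alpha^i_d\bigr)+P^i_d}_{\text{(S1)}}\;
\underbrace{{}-\tP^i_{d-1}+\bigl(\ta^i_d-\ta^i_{d_{i+1}}\bigr)}_{\text{(S2)}} .
\]
This includes the case $d=1$, as $\tP^i_0=0$. Since $d_{i-1}\le d\le d_{i+1}$, the difference $Q_d(\nu^l)-Q_{d-1}(\tnu^l)$ equals $\ta^{l}_d+1$ for $l=i-1$, and equals $\alpha^l_d$ for $l=i,i+1$. Hence
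\[
P^i_d-\tP^i_{d-1}=\ta^{i-1}_d+1-2\alpha^i_d+\alpha^{i+1}_d .
\]
As $\ta^i_d=\alpha^i_d-1$, the increase in row $i$ is $\theta_i-\theta_{i+1}$. In row $h$ we only delete letters $\circ$, and the increase is $-\alpha^h_{d_{h-1}}=\theta_h$. Later rows do not change. Summing gives $\wt(\tF)-\wt(F)=\theta_1$.
\end{proof}

\begin{remark}\label{rem:KKR}
Read each $\bullet$ of $w^i_j$ as a part $j$ of $\nu^i$, labeled by the number of letters $\circ$ before it. Fillings then become rigged configurations, the $P^i_j$ are the vacancy numbers, and black positions are those containing a singular string. The slide becomes the box removal step of \cite{KKR,KR}. We do not use this dictionary.
\end{remark}

\subsection{The KOH identity and KOH trees}

\begin{theorem}[KOH identity, centered form]\label{thm:KOH}
For $n,k\ge0$,
\[
G(n,k)=\sum_{\nu\vdash k}\ \prod_{j:\,m_j(\nu)>0}G\bigl((n+2)j-2Q_j(\nu),\,m_j(\nu)\bigr),
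\]
where terms containing a negative argument are omitted.
\end{theorem}

\begin{proof}
Fix $L\ge1$. For $k\le L$, let $K(n,k)$ be the sum of $v^{\wt(F)}$ over the fillings with top $(L^{n+2})$ and shape $((n+2)L-k,k)$. For these, $\nu^1=\nu$ is a partition of $k$, the later $\nu^i$ are empty, and
\[
P^1_j=(n+2)\min(j,L)-2Q_j(\nu).
\]
This function of $j$ vanishes at $0$, is linear from each part of $\nu$ (or $0$) to the next, and weakly increases after the largest part. So it is nonnegative everywhere as soon as it is nonnegative at the parts of $\nu$. The $P^i_j$ with $i\ge2$ are always nonnegative. By \eqref{eq:fill}, $K(n,k)$ is the right-hand side of the theorem.

If $n=0$, then $P^1_1\ge0$ forces $\nu=(k)$, and $K(0,k)=1=G(0,k)$.

Let $n\ge1$. Remove one part $L$ of the top by sliding at $s=L,L-1,\dots,1$. This removes cells from rows $h_L,\dots,h_1\in\{1,2\}$ of the shape, and leaves a filling $F^*$ with top $(L^{n+1})$. Condition (c) of Lemma \ref{lem:slide} says exactly that $h_L\le\dots\le h_1$. So these rows are determined by the number $t\le k$ of $2$'s among them, and $F^*$ has shape $((n+1)L-(k-t),\,k-t)$. The first row of this shape has length at least $2L-k\ge k$, so condition (b) holds at every step for every such $t$ and $F^*$. Thus $F\mapsto(t,F^*)$ is a bijection.

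The slides before the one at $s$ change only columns $j>s$ of the partition $\nu$. So in Lemma \ref{lem:weight}, the term $\alpha^1_s$ is the original column length $\nu'_s$. The term $\ta^0_{d_1}$ is $0$ if $h_s=1$. It is $n+1$ if $h_s=2$, since then $s\le d_1\le L$. Summing over $s$ gives $\wt(F)=\wt(F^*)+k-(n+1)t$, and so
\[
K(n,k)=\sum_{t=0}^k v^{k-(n+1)t}K(n-1,k-t).
\]
By \eqref{eq:append}, $G$ satisfies the same recurrence: split a word just before its last $\circ$, which is followed by $t$ letters $\bullet$. Induction on $n$ gives $K=G$.
\end{proof}

\begin{definition}[\cite{PPS}]
Let $a\ge0$ and $b\ge1$. A \emph{KOH tree of type $(a,b)$} has a root labeled $(\nu,a,b)$ for some $\nu\vdash b$. If $b=1$, the root is a leaf, and we call $a$ its \emph{value}. If $b\ge2$, then for each distinct part $j$ of $\nu$, in increasing order, the root carries a KOH tree of type $((a+2)j-2Q_j(\nu),\,m_j(\nu))$. In particular, the first entry of each of these types must be nonnegative.
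\end{definition}

Let $\mathcal T(a,b)$ be the set of these trees. For any tree $T$ with leaf values $a_1,\dots,a_t$, write $\chi_T=\chi_{a_1}\cdots\chi_{a_t}$.

\begin{proposition}\label{prop:KOH}
The set $\mathcal T(a,b)$ is finite, and $G(a,b)=\sum_{T\in\mathcal T(a,b)}\chi_T$.
\end{proposition}

\begin{proof}
For $b=1$ this says $G(a,1)=\chi_a$. For $b\ge2$, apply Theorem \ref{thm:KOH} and induct on $(b,a)$ lexicographically. This is valid because $m_j(\nu)<b$ unless $\nu=(1^b)$, in which case the only subtree has type $(a+2-2b,b)$ with $a+2-2b<a$.
\end{proof}

\subsection{The GOS identity and GOS trees}

For $\mu\vdash n$, let $\mathcal C(\mu,k)$ be the set of configurations with top $(1^n)$, shape $\mu$, and $\alpha^1_1\le k$. The definition in \cite{PPS} imposes $P^i_j\ge0$ only for $i<\ell(\mu)$ and $j\le n$. This gives the same set, because $P^i_j=P^i_n$ for $j>n$, and $P^i_j=Q_j(\nu^{i-1})\ge0$ for $i\ge\ell(\mu)$.

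\begin{theorem}[GOS identity, centered form]\label{thm:GOS}
For $\mu\vdash n\ge1$ and $k\ge0$,
\[
S_\mu(k)=\sum_{\underline\nu\in\mathcal C(\mu,k)}G(n,k-\alpha^1_1)\prod_{i,j\ge1}G(P^i_j,m^i_j).
\]
\end{theorem}

\begin{proof}
Take a filling $F$ with top $(1^n)$ and shape $\mu$. Slide $n$ times at $s=1$, and write $n,n-1,\dots,1$ in the cells of $\mu$ as they are removed. Condition (c) of Lemma \ref{lem:slide} is vacuous here, and there is only one filling with empty top. So we obtain a bijection from these fillings to the standard Young tableaux $U$ of shape $\mu$. Let $D$ be the descent set of $U$, that is, the set of $x$ such that $x+1$ lies in a lower row than $x$. We claim that
\begin{equation}\label{eq:stats}
\alpha^1_1=|D|,\qquad \wt(F)=\sum_{x\in D}(n-2x).
\end{equation}

For $n=1$ all of these are zero. For $n\ge2$, consider the first slide. The entry $n$ lies in row $h$, and $n-1$ lies in row $h(\tF,1)$. By Lemma \ref{lem:slide}, we have $n-1\in D$ if and only if $d_1=1$, which is exactly when the slide lowers $\alpha^1_1$. This proves the first equality by induction. Lemma \ref{lem:weight} now shows that $\wt(F)-\wt(\tF)$ is $|D|-(n-1)$ if $n-1\in D$, and is $|D|$ otherwise. The sum in \eqref{eq:stats} drops by the same amount when $n$ is deleted from $U$. This proves the claim.

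It remains to standardize, as in \cite[\S7.19]{EC2}. A semistandard tableau of shape $\mu$ with entries in $\{0,\dots,k\}$ amounts to a standard tableau $U$ together with entries $0\le z_1\le\dots\le z_n\le k$ such that $z_x<z_{x+1}$ for $x\in D$. It contributes $v^{\sum_x(2z_x-k)}$ to $S_\mu(k)$. Subtracting from $z_x$ the number of descents smaller than $x$ gives an arbitrary sequence $0\le y_1\le\dots\le y_n\le k-|D|$, and
\[
\sum_{x=1}^n(2z_x-k)=\sum_{x=1}^n\bigl(2y_x-(k-|D|)\bigr)+\sum_{x\in D}(n-2x).
\]
By \eqref{eq:G} and \eqref{eq:stats}, $S_\mu(k)$ is the sum of $v^{\wt(F)}G(n,k-\alpha^1_1)$ over the fillings $F$ above with $\alpha^1_1\le k$. Now apply \eqref{eq:fill}.
\end{proof}

\begin{definition}[\cite{PPS}]
Let $\mu\vdash n$, with $n,k\ge1$. A \emph{GOS tree of type $(\mu,k)$} has a root labeled $(\mu,\underline\nu,k)$ for some $\underline\nu\in\mathcal C(\mu,k)$. For each $i,j\ge1$ with $m^i_j>0$, the root carries a KOH tree of type $(P^i_j,m^i_j)$ on an edge labeled $(i,j)$. If $\alpha^1_1<k$, it also carries a KOH tree of type $(n,k-\alpha^1_1)$ on an unlabeled edge.
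\end{definition}

Let $\mathcal G(\mu,k)$ be the set of these trees. Since $k\ge1$, the root always has a child. Expanding each factor in Theorem \ref{thm:GOS} by Proposition \ref{prop:KOH}, and using $G(p,0)=1$, we obtain
\begin{equation}\label{eq:GOStrees}
S_\mu(k)=\sum_{T\in\mathcal G(\mu,k)}\chi_T .
\end{equation}

\section{The Kronecker case}\label{sec:kron}

Order the leaves of each KOH or GOS tree by any fixed rule.

\begin{definition}[\cite{PPS}]
A \emph{marking} of a tree with leaf values $a_1,\dots,a_t$ is a sequence of integers $0=k_1\le k_2\le\dots\le k_t$ such that
\[
k_{i+1}-k_i\le\min\{a_1+\dots+a_i-2k_i,\ a_{i+1}\}\qquad(1\le i<t).
\]
Its \emph{degree} is $a_1+\dots+a_t-2k_t$. The set $\mathcal T(n,k,r)$ of \emph{marked KOH trees} consists of the trees in $\mathcal T(n,k)$ equipped with a marking of degree $nk-2r$, that is, with $k_t=r-nk/2+(a_1+\dots+a_t)/2$.
\end{definition}

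Markings record an iterated Clebsch--Gordan decomposition, as noted in \cite{PPS,LP}.

\begin{lemma}\label{lem:CG}
The coefficient of $\chi_d$ in $\chi_T$ is the number of markings of $T$ of degree $d$.
\end{lemma}

\begin{proof}
We have $\chi_c\chi_a=\sum_{x=0}^{\min(c,a)}\chi_{c+a-2x}$. Indeed, for $a\le c$, multiplying either side by $v-v^{-1}$ gives $(v^{c+1}-v^{-c-1})\chi_a$. Apply this successively for $i=1,\dots,t-1$, with $c=a_1+\dots+a_i-2k_i$, $a=a_{i+1}$ and $x=k_{i+1}-k_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kron}]
By Lemma \ref{lem:coeff}, the Kronecker coefficient is the coefficient of $\chi_{nk-2r}$ in $G(n,k)$. By Proposition \ref{prop:KOH} and Lemma \ref{lem:CG}, this equals $|\mathcal T(n,k,r)|$.
\end{proof}

\section{The plethysm case}\label{sec:pleth}

\begin{definition}[\cite{PPS}]
For $\mu\vdash n$, the set $\mathcal G(\mu,k,r)$ of \emph{marked GOS trees} consists of the trees in $\mathcal G(\mu,k)$ equipped with a marking of degree $nk-2r$.
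\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:pleth}]
By Lemma \ref{lem:coeff}, the plethysm coefficient is the coefficient of $\chi_{nk-2r}$ in $S_\mu(k)$. By \eqref{eq:GOStrees} and Lemma \ref{lem:CG}, this equals $|\mathcal G(\mu,k,r)|$.
\end{proof}

\begin{remark}\label{rem:all}
As in \cite{PPS}, this settles $a^\lambda_{\mu\nu}$ for all $\nu$ when $\mu\vdash n$, $|\lambda|=n|\nu|$ and $\ell(\lambda)\le2$. Evaluate $s_\mu[s_\nu]$ at $(v,v^{-1})$. If $\ell(\nu)\ge3$, the result is $0$, so $a^\lambda_{\mu\nu}=0$. Otherwise the result is $S_\mu(k)$ with $k=\nu_1-\nu_2$. Then $a^\lambda_{\mu\nu}$ is the coefficient of $\chi_{nk-2r}$ in $S_\mu(k)$, where $r=\lambda_2-n\nu_2$. This is $0$ if $r<0$, and is $|\mathcal G(\mu,k,r)|$ if $r\ge0$ and $k\ge1$. In the remaining case $k=r=0$, it is $1$ if $\mu=(n)$ and $0$ otherwise.
\end{remark}

\end{document}
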